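\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title[Sharp spectral asymptotics for trap and barrier models]{Sharp spectral asymptotics for self--similar random strings and subdiffusive trap and barrier models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet eigenvalues of generalized second order differential operators $-D_mD_x$. We first prove a sharp inequality that controls all eigenvalues at once under a change of $m$. When $m$ is self--similar with stationary increments, we show that the annealed counting function is within $1$ of an exact power, although the almost sure Weyl law can fail. For the $\alpha$--stable subordinator we obtain a two--term Weyl law and a law of the iterated logarithm, with explicit constants. Finally, for subdiffusive trap and barrier models on $n$ sites we describe the $k$--th eigenvalue in the whole range $1\ll k\ll n$. After unfolding, its fluctuations are Gaussian with variance $k(1-\alpha)/(1+\alpha)$ and the local statistics are Poisson. The quenched Weyl law holds for $k\gg\log\log n$, and this threshold is optimal.

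\smallskip
\noindent{\em MSC-class: 60K37, 82C44, 34B24.}
\end{abstract}

\maketitle

\section{Introduction}

For the simple symmetric random walk killed outside $(0,n)$, the formula $\la^{(n)}_k=1-\cos(\pi k/n)$ says more than the convergence of each rescaled eigenvalue. It shows that $n^2\la_k^{(n)}\sim\pi^2k^2/2$ for all $k=o(n)$, and that the limiting counting function stays within $1$ of $\sqrt{2\la}/\pi$. We ask what becomes of these facts when the walk is slowed down by heavy--tailed traps or barriers.

Our starting point is Faggionato's paper \cite{F}, which has three main results. Each fixed eigenvalue of $-D_mD_x$, and its eigenfunction, depend continuously on the measure $dm$ \cite[Theorem 2.1]{F}. If $m$ is self--similar of index $1/\alpha$ with stationary increments, the mean counting function, when finite, lies between two multiples of $\la^{\alpha/(1+\alpha)}$ \cite[Theorem 2.2]{F}. For fixed $k$, the rescaled $k$--th eigenvalue of the trap or barrier model converges in law to the one associated with a stable subordinator or its inverse \cite[Theorems 2.3 and 2.5]{F}. We replace the first result by a sharp inequality, uniform in $k$. We replace the second by an exact law with error at most $1$, and in the stable case we find the second term and the exact almost sure size of the error. We then pass from fixed $k$ to every $k=o(n)$.

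Quantitative convergence of individual eigenvalues is studied in \cite{FM}, growth exponents for general measures in \cite{KN}, and central limit theorems for the spectra of other random fractals in \cite{CCH}. The leading low--energy behavior of the density of states of the \emph{infinite} heavy--tailed chain belongs to the physics literature \cite{BSW,ABSO,SK} (see also \cite{BT}), and we do not claim it as new. We compute its prefactor by the Riccati method of Frisch--Lloyd and Kotani \cite{FL,Ko}. It is also known that the zeros of solutions form a renewal process, and that this gives access to single eigenvalues of random Schr\"odinger operators \cite{T,KQ}. Here self--similarity turns that observation into an identity in law. A comparison of positive and negative energies then yields the exact variance.

Poisson statistics for localized operators go back to Molchanov and Minami \cite{Mol,Mi}. Singular site distributions in dimension one were treated by Bourgain \cite{Bo} and by Han \cite{H}, who covers bounded i.i.d.\ potentials at a fixed energy. In our problem the disorder has infinite mean and the energy tends to $0$, where the Lyapunov exponent vanishes. Our proof uses Le Page's contraction argument (see \cite{BL}) and a stopping time for the relative Pr\"ufer phase, in the spirit of Killip and Stoiciu \cite{KS}.

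\section{Model and results}

Let $m$ be a nondecreasing c\`adl\`ag function on $[0,\ell]$. The Dirichlet eigenvalues $\la_1(m)<\la_2(m)<\cdots$ of $-D_mD_x$ are the min--max values of $\int (F')^2dx/\int F^2dm$ on $H^1_0(0,\ell)$, see \cite{KK,F}. We put $\la_k(m)=\infty$ if there are fewer than $k$ of them.

\begin{Th}\label{stab}
For any two such functions $m,\tilde m$,
\begin{equation}\label{HS}
\sum_{k\ge1}\bigl(\la_k(m)^{-1/2}-\la_k(\tilde m)^{-1/2}\bigr)^2\le\int_0^\ell|m(x)-\tilde m(x)|\,dx ,
\end{equation}
and the constant $1$ is optimal. If $m_n\to m$ in $L^1$ and $\la_k(m)<\infty$, then the $k$--th eigenfunctions, suitably normalized, converge in $H^1_0(0,\ell)$.
\end{Th}

This contains \cite[Theorem 2.1]{F}, because a function $m_n$ on $[0,\ell_n]$ has the same eigenvalues as $(\ell_n/\ell)m_n(\ell_nx/\ell)$ on $[0,\ell]$.

From now on
\[
\theta=\frac{\alpha}{1+\alpha},\qquad \nu=\frac1{1+\alpha}.
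\]
We write $N_m^I(\la)$ for the number of Dirichlet eigenvalues in $(0,\la]$ on the interval $I$. We abbreviate $N_m=N_m^{(0,1]}$ and $N_{m^{-1}}=N_{m^{-1}}^{(0,m(1)]}$, where $m^{-1}$ is the generalized inverse.

\begin{Th}\label{general}
Let $m$ be a strictly increasing c\`adl\`ag process on $[0,\infty)$ with $m(0)=0$, stationary increments and no fixed jumps. Suppose that $m(t\,\cdot)$ and $t^{1/\alpha}m$ have the same law for all $t>0$. Then there is a random variable $K\in(0,\infty]$, with mean $\kappa_m$, such that (i) and (ii) hold both for $N=N_m$ and for $N=N_{m^{-1}}$.
\begin{itemize}
\item[(i)] For every $\la>0$,
\[
\kappa_m\la^\theta-1\le \E N(\la)\le\kappa_m\la^\theta .
\]
\item[(ii)] $\la^{-\theta}N(\la)\to K$ in law as $\la\to\infty$. If $dm$ is ergodic under translations, then $K=\kappa_m$ a.s.
\item[(iii)] For each $\alpha\in(0,1)$ there is an ergodic example with $\kappa_m=\infty$. There is also one with $\kappa_m<\infty$ and $\limsup_{\la\to\infty}\la^{-\theta}N(\la)=\infty$ a.s.
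\end{itemize}
\end{Th}

Both bounds in (i) are optimal, as $m(x)=x$ shows. By (iii), the finiteness assumption in \cite[Theorem 2.2]{F} is not automatic, and there is no almost sure Weyl law in this generality.

Now let $0<\alpha<1$, let $V$ be the subordinator with $\E e^{-sV(x)}=e^{-xs^\alpha}$, and set
\begin{equation}\label{const}
\kappa=\frac{\nu^{2\nu-1}}{\Gamma(\nu)^2},\qquad \sigma^2=\frac{1-\alpha}{1+\alpha}.
\end{equation}

\begin{Th}\label{stable}
The following holds.
\begin{itemize}
\item[(i)] For every $k\geq1$, $\la_k(V)^\theta$ is distributed as a sum of $k$ independent copies of $\la_1(V)^\theta$. The variable $\kappa\la_k(V)^\theta$ has mean exactly $k$ and variance exactly $\sigma^2k$. For some $c>0$,
\[
\E N_V(\la)=\kappa\la^\theta-\theta+O\bigl(e^{-c\la^\theta}\bigr).
\]
\item[(ii)] For $N=N_V$ and $N=N_{V^{-1}}$, the ratio $(N(\la)-\kappa\la^\theta)/\sqrt{\sigma^2\kappa\la^\theta}$ converges in law to a standard Gaussian. Almost surely,
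\[
\limsup_{\la\to\infty}\ \pm\frac{N(\la)-\kappa\la^\theta}{\sqrt{2\sigma^2\kappa\la^\theta\log\log\la}}=1 .
\]
\item[(iii)] For $m=V$ and $m=V^{-1}$, the point process $\sum_k\delta_{\kappa\la_k(m)^\theta-t}$ converges in law, as $t\to\infty$, to the Poisson process of intensity $1$ on $\R$.
\end{itemize}
\end{Th}

We turn to the walks, under the hypotheses of \cite[Theorems 2.3 and 2.5]{F}. Let $(\tau_x)_{x\in\Z}$ be positive and i.i.d., with $\PP(\tau_0>t)$ regularly varying of index $-\alpha$. For $|x-y|=1$, the \emph{trap model} jumps from $x$ to $y$ at rate $\tau_x^{a-1}\tau_y^a$. Here $a\ge0$, and $\tau_0$ is bounded away from $0$ if $a>0$. The \emph{barrier model} jumps at rate $1/\tau_{x\vee y}$, and for this model we put $a=0$.

Let $\gamma=\E\tau_0^{-a}$ and define $h$ by $\E e^{-\tau_0/h(t)}=e^{-1/t}$. The function $h$ is continuous, increasing and regularly varying of index $1/\alpha$. Let $\la_1^{(n)}<\dots<\la^{(n)}_{n-1}$ be the eigenvalues of minus the generator with Dirichlet conditions outside $(0,n)$. We shall see that the integrated density of states
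\[
\cN(\la)=\lim_{n\to\infty} n^{-1}\,\E\,\sharp\{k:\la_k^{(n)}\le\la\}
\]
exists and is continuous.

\begin{Th}\label{walk}
Consider either model, and let $k_n\to\infty$ with $k_n/n\to0$.
\begin{itemize}
\item[(i)] In probability,
\begin{equation}\label{weyl}
\gamma^2\,\frac n{k_n}\,h\Bigl(\frac n{k_n}\Bigr)\,\la^{(n)}_{k_n}\longrightarrow\kappa^{-1/\theta}.
\end{equation}
Almost surely, \eqref{weyl} holds simultaneously for all such sequences with $k_n/\log\log n\to\infty$. For each $A>0$, it fails a.s.\ when $k_n=\lceil A\log\log n\rceil$.
\item[(ii)] $\bigl(n\cN(\la^{(n)}_{k_n})-k_n\bigr)/\sqrt{\sigma^2k_n}$ converges in law to a standard Gaussian.
\item[(iii)] $\sum_j\delta_{n\cN(\la_j^{(n)})-k_n}$ converges in law to the Poisson process of intensity $1$ on $\R$.
\end{itemize}
\end{Th}

No further regularity of the law of $\tau_0$ is needed. In particular, it may be purely atomic.

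\subsection{Outline of the paper}
Section \ref{tools} collects the tools. Theorems \ref{stab} and \ref{general} are proved in Sections \ref{s:stab} and \ref{s:gen}. Points (i) and (ii) of Theorems \ref{stable} and \ref{walk} are proved in Sections \ref{s:stable} and \ref{s:walk}, and the two Poisson limits in Section \ref{s:poi}.

\section{The phase of a generalized differential operator}\label{tools}

A \emph{path} is a curve $(X(s),M(s))$, $0\le s\le S$, whose coordinates are nondecreasing and Lipschitz, with $X'+M'=1$. Given $p,q>0$, consider the system
\begin{equation}\label{sys}
u'=p\,vX',\qquad v'=-q\,uM'.
\end{equation}
Let $G\in SL_2(\R)$ be its transfer matrix from $0$ to $S$. Writing $(u,v)$ as a positive multiple of $e_\phi=(\sin\phi,\cos\phi)$, we get
\begin{equation}\label{prufer}
\phi'=pX'\cos^2\phi+qM'\sin^2\phi .
\end{equation}
The \emph{phase map} $\Phi:\phi(0)\mapsto\phi(S)$ is increasing, and $\Phi(\phi+\pi)=\Phi(\phi)+\pi$. Hence $\Phi(\phi)-\phi$ varies by less than $\pi$ as $\phi$ varies. Put
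\[
N=\lfloor\Phi(0)/\pi\rfloor,\qquad \hat N=\lfloor\Phi(\pi/2)/\pi-1/2\rfloor .
\]

\begin{Le}\label{phase}
The following holds.
\begin{itemize}
\item[(a)] If the path is the graph of $m$ over $I$, with the jumps filled in by vertical segments, then $N=N_m^I(pq)$. Exchanging the coordinates of a path exchanges $N$ and $\hat N$.
\item[(b)] $|N-\hat N|\le1$. For a concatenation of two paths, $N-N_1-N_2\in\{0,1\}$, and likewise for $\hat N$.
\item[(c)] The phase gains less than $\pi$ on a horizontal or vertical segment. If $dm$ is purely atomic on $I$, with atoms $w_i$, then
\[
\pi N_m^I(pq)\le p|I|+\textstyle\sum_i\min(qw_i,\pi).
\]
\item[(d)] $G$ and $\Phi$ are continuous under uniform convergence of paths, each path being held constant after its final time.
\end{itemize}
\end{Le}

\begin{proof}
(a) Viewed as a function of $X$, $u$ solves $-D_mD_xu=pq\,u$. So $pq$ is an eigenvalue exactly when $\Phi(0)$ is a positive multiple of $\pi$. Now $\Phi(0)$ is continuous and nondecreasing in $q$, it is below $\pi/2$ at $q=0$, and the eigenvalues are isolated and simple. This gives the formula for $N$. The function $\phi-\pi/2$ solves \eqref{prufer} with $(X,p)$ and $(M,q)$ exchanged, which gives the second assertion.

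(b) This follows from the monotonicity and periodicity of the phase maps.

(c) The phase cannot cross $\pi\Z$ on a vertical segment, nor $\pi/2+\pi\Z$ on a horizontal one. The bound then follows from \eqref{prufer}.

(d) The solutions of \eqref{sys} are equi--Lipschitz, and $X',M'$ converge weakly. Thus every limit of solutions solves the limiting system, whose solution is unique.
\end{proof}

We also need a standard form of Bernstein's inequality.

\begin{Le}\label{conc}
Let $W$ be a function of independent variables $\omega_1,\dots,\omega_M$. Suppose that replacing $\omega_i$ by $\omega_i'$ changes $W$ by at most $F_i(\omega_i)+F_i(\omega_i')$, where $F_i\geq0$ and $\E e^{F_i}\le B$. Then, with $c=c(B)>0$,
\[
\PP(|W-\E W|>y)\le2\exp\{-c\min(y^2/M,y)\},\qquad y>0 .
\]
\end{Le}

\begin{proof}
The Doob martingale differences of $W$ satisfy $|d_i|\le F_i+\E F_i$. Hence the conditional mean of $e^{sd_i}$ given the past is at most $e^{C(B)s^2}$ for $|s|\le1/2$. Apply the exponential Chebyshev inequality.
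\end{proof}

\section{Proof of Theorem \ref{stab}}\label{s:stab}

Let $\mathcal H$ be the space of mean--zero functions in $L^2(0,\ell)$. The map $g\mapsto F=\int_0^\cdot g$ identifies it with $H^1_0(0,\ell)$. Define $T_m:\mathcal H\to L^2(\R)$ by
\[
T_mg(y)=\int_0^\ell\mathbf 1\{m(x)\le y\}\,g(x)\,dx .
\]
This equals $F(m^{-1}(y))$ for $m(0)\le y<m(\ell)$ and vanishes elsewhere. Thus $T_m$ is Hilbert--Schmidt and $\|T_mg\|^2=\int F^2dm$. By min--max, its singular values are $s_k(T_m)=\la_k(m)^{-1/2}$.

Mirsky's inequality \cite{Mir} states that $\sum_k(s_k(A)-s_k(B))^2\le\|A-B\|_{HS}^2$. It passes from matrices to Hilbert--Schmidt operators by approximation. The kernel of $T_m-T_{\tilde m}$ has modulus $1$ between the two graphs and vanishes elsewhere. So $\|T_m-T_{\tilde m}\|^2_{HS}\le\int|m-\tilde m|$, and \eqref{HS} follows.

For $\ell=1$, $\tilde m=0$ and $m=\mathbf 1_{[1-\e,1]}$, the two sides of \eqref{HS} are $\e(1-\e)$ and $\e$. This proves optimality. Finally, if $m_n\to m$ in $L^1$, then $T_{m_n}^*T_{m_n}\to T_m^*T_m$ in norm. Hence the spectral projections associated with a simple isolated eigenvalue converge. \qed

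\section{Proof of Theorem \ref{general}}\label{s:gen}

\subsection{Proof of Points (i) and (ii)}
Let $N^I(\la)$ be either $N$ or $\hat N$ for the graph of $m$ over $I$, with $pq=\la$. By Lemma \ref{phase}(a), $N^{(0,1]}$ is $N_m$ or $N_{m^{-1}}$ respectively. Since $1/\theta=1+1/\alpha$, self--similarity gives
\begin{equation}\label{scal}
\bigl(N^{(0,t]}(\la)\bigr)_{\la>0}\overset{d}{=}\bigl(N^{(0,1]}(t^{1/\theta}\la)\bigr)_{\la>0}.
\end{equation}

Fix $t>0$. By the ergodic theorem, the averages of the nonnegative stationary sequence $N^{(it,(i+1)t]}(1)$ converge a.s. The limit $A_t\in[0,\infty]$ is the conditional mean of $N^{(0,t]}(1)$ given the invariant events. By Lemma \ref{phase}(b), all limit points of $N^{(0,L]}(1)/L$ as $L\to\infty$ lie in $[A_t/t,(A_t+1)/t]$. Since $t$ is arbitrary, a limit $K$ exists and
\[
A_t\le tK\le A_t+1 .
\]
The limit is the same for $N$ and $\hat N$, and it is translation invariant. Taking expectations and using \eqref{scal} with $t=\la^\theta$ gives (i). Point (ii) also follows from \eqref{scal}. Finally, on $\{K=0\}$ we have $A_t=0$, hence $N^{(0,t]}(1)=0$ a.s. By \eqref{scal}, the probability of the last event tends to $0$ as $t\to\infty$. So $K>0$ a.s.

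\subsection{Proof of Point (iii)}
For $j\ge1$ take independent Poisson processes on $\R\times(0,\infty)$ with intensities $c_js^{-2}dy\,ds$. To a point $(y,s)$ of the $j$--th process attach a \emph{comb} of $n_j$ atoms, each of mass $w_js^{1/\alpha}$, placed at $y+ig_js$ for $1\le i\le n_j$. Let $dm$ be the sum of all combs.

This measure has full support and no fixed atoms. It is stationary and ergodic, being a factor of a mixing Poisson process. It is self--similar because the intensities are invariant under $(y,s)\mapsto(ty,ts)$. We check local finiteness in each example below.

Say that a comb \emph{spans} $[0,1]$ if this interval lies between its first and last atom. Using disjoint tent functions of half--width $g_js/2$, centered at the atoms of such a comb, we get
\begin{equation}\label{tent}
N_m\bigl(4s^{-1/\theta}/(g_jw_j)\bigr)\ge (g_js)^{-1}-3 .
\end{equation}

\emph{First example:} $n_j=2^j$, $g_j=w_j=2^{-j}$, $c_j=j^{-3}$. The combs with $s\le1$ give $[0,1]$ the mean mass $\sum_jc_j\int_0^1s^{1/\alpha-2}ds<\infty$. The mean number of combs with $s>1$ that charge $[0,1]$ is at most
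\[
\sum_jc_j\int_1^\infty\min(s+1,2^j)s^{-2}ds<\infty .
\]
So $dm$ is locally finite. Put $s_j=4^{(j+1)\theta}$. For large $j$, with probability at least $cj^{-3}$ some comb of type $j$ with $s\in[s_j,2s_j]$ spans $[0,1]$. In that case \eqref{tent} gives $N_m(1)\ge c2^{(1-2\theta)j}-3$. As $\theta<1/2$, we obtain $\E N_m(1)=\infty$.

\emph{Second example:} $n_j=2^{j^4}$, $g_j=1/j$, $w_j=1$, $c_j=j^{-2}/n_j$. The sum of $\min(w,\pi)$ over the atoms $w$ in $(0,1]$ has mean
\[
\sum_jj^{-2}\int_0^\infty\min(s^{1/\alpha},\pi)s^{-2}ds<\infty .
\]
So $dm$ is locally finite, and $\kappa_m<\infty$ by Lemma \ref{phase}(c). For large $j$ and $4j/n_j\le s\le1/j$, the positions $y$ for which the comb spans $[0,1]$ form an interval of length at least $n_js/(2j)$. The number of such combs is therefore Poisson with mean at least $(2j^3)^{-1}\log(n_j/4j^2)\ge cj$. By Borel--Cantelli, a.s.\ there is one for every large $j$. At $\la=4js^{-1/\theta}$, \eqref{tent} gives $\la^{-\theta}N_m(\la)\ge cj^{1-\theta}$, which tends to infinity. \qed

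\section{Proof of Theorem \ref{stable}, Points (i) and (ii)}\label{s:stable}

\subsection{The renewal structure}
Let $u$ solve $-D_VD_xu=u$ with $u(0)=0$ and $u'(0)=1$, and let $T_1<T_2<\cdots$ be its positive zeros. They are stopping times. After $T_k$, the function $u$ is a multiple of the analogous solution for $V(T_k+\cdot)-V(T_k)$. By the strong Markov property, $(T_k)$ is a renewal process.

By Lemma \ref{phase}(a), $N_V^{(0,t]}(1)=\sharp\{k:T_k\le t\}$. Hence \eqref{scal} gives
\begin{equation}\label{law}
\la_k(V)^\theta\overset d=T_k .
\end{equation}
By superadditivity, $\PP(T_1>j)\le\PP(\la_1(V)>1)^j$. The last probability is less than $1$, since a large jump near $1/2$ makes $\la_1(V)$ small. So $T_1$ has an exponential moment.

Moreover, $T_1$ has a density. Indeed, the size of the largest jump of $V$ in $(0,1)$ has a density conditionally on its position and on all other jumps. The simple eigenvalue $\la_1(V)$, whose eigenfunction is positive, is a strictly decreasing analytic function of that size.

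For interarrival laws with a density and an exponential moment, the two--term renewal theorem holds with an exponentially small error \cite{St}. Thus $\kappa_V=1/\E T_1$ and
\begin{equation}\label{ren}
\E N_V^{(0,t]}(1)=\kappa_Vt+r(t),\qquad r(t)=r_\infty+O(e^{-ct}),\qquad r_\infty=\tfrac12(\kappa_V^2\Var T_1-1).
\end{equation}
By Theorem \ref{general}(i), also $|r(t)|\le\min(1,\kappa_Vt)$.

\subsection{Proof of Point (i)}
We identify $\kappa_V$ and $r_\infty$ by working at energy $-1$. Let $\psi$ solve $D_VD_x\psi=\psi$ with $\psi(0)=0$ and $\psi'(0)=1$.

\begin{Le}\label{ric}
As $t\to\infty$, $\E\log\psi(t)=\chi t+O(1)$, where $\chi=\nu^{2\nu-1}\Gamma(1-\nu)/\Gamma(\nu)$.
\end{Le}

\begin{proof}
Extend $V$ to a two--sided subordinator. Let $z_A\geq 0$ solve
\[
dz=dV-z^2dx,\qquad z_A(-A)=0 .
\]
By comparison, $z_A(x)$ increases with $A$, and $z_A(x)\le y+V(x)-V(x-1/y)$ whenever $y>0$ and $x-1/y\ge-A$. The limit $z$ is therefore a stationary adapted solution. It satisfies
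\[
\PP(z(0)>2y)\le\PP(V(1/y)>y)=O(y^{-1-\alpha}),
\]
so it has finite mean.

Put $f(s)=\E e^{-sz(0)}$. The generator of $z$ maps $e^{-sz}$ to the bounded function $(sz^2-s^\alpha)e^{-sz}$. Stationarity thus gives $f''=s^{\alpha-1}f$. The bounded solutions of this equation are the multiples of $\sqrt s\,K_\nu(2\nu s^{1/(2\nu)})$, where $K_\nu$ is the modified Bessel function. Its expansion at $0$ gives
\[
f(s)=1+\nu^{2\nu}\frac{\Gamma(-\nu)}{\Gamma(\nu)}\,s+O(s^{1+\alpha}).
\]
Hence $\E z(0)=\chi$.

The function $w(x)=\exp\int_0^xz$ solves $D_VD_xw=w$, so $\psi(t)=w(t)\int_0^tw^{-2}$. It is nondecreasing, and $w(x)\ge1+V(1)(x-1)$ for $x\ge1$. Therefore, for $t\ge1$,
\[
w(1)^{-2}\le\int_0^tw^{-2}\le1+1/V(1).
\]
Both bounds have integrable logarithms, and $\E\log w(t)=\chi t$.
\end{proof}

Let $\mu_k$ be the Dirichlet eigenvalues on $(0,t]$. The product formula for strings \cite{KK} reads $\psi(t)=t\prod_k(1+1/\mu_k)$. By \eqref{scal} and \eqref{ren},
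\[
\E\log\psi(t)-\log t=\int_0^\infty\frac{\kappa_Vt\la^\theta+r(t\la^\theta)}{\la(1+\la)}\,d\la
=\frac{\pi\kappa_V}{\sin\pi\theta}\,t+\frac{r_\infty}{\theta}\log t+o(\log t).
\]
Here the logarithmic term comes from $t^{-1/\theta}\le\la\le1$. The other values of $\la$ contribute $O(1)$ to the integral of $r$. Comparison with Lemma \ref{ric} gives
\[
\kappa_V=\chi\sin(\pi\theta)/\pi=\kappa,\qquad r_\infty=-\theta .
\]
Then \eqref{ren} gives $\kappa^2\Var T_1=1-2\theta=\sigma^2$. Together with \eqref{law}, this proves Point (i).

\subsection{Proof of Point (ii)}
By Lemma \ref{phase}(b) it is enough to treat $N_V$. A bar denotes centering. Put
\[
Z(t)=\bar N_V(t^{1/\theta}),\qquad \varrho(t)=\sqrt{2\sigma^2\kappa t\log\log t}.
\]
For each fixed $t$, $Z(t)$ has the law of a centered renewal count. This gives the central limit theorem and
\begin{equation}\label{var}
\Var N_V^{(0,t]}(1)\sim\sigma^2\kappa t .
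\end{equation}
Cram\'er's moderate deviation theorem for the i.i.d.\ sums $T_k$ gives
\begin{equation}\label{md}
\PP(\pm Z(t)>y\varrho(t))=(\log t)^{-y^2+o(1)},\qquad y>0.
\end{equation}
The identity in law does not describe $Z$ as a process in $t$, so the law of the iterated logarithm needs a separate argument. Note that, by Lemma \ref{phase}(c), each $N_V^I(\la)$ has all exponential moments.

\begin{Le}\label{sup}
$\E\sup_{\la\le2}|\bar N_V^{(0,t]}(\la)|\le C\sqrt t$ for $t\ge1$.
\end{Le}

\begin{proof}
By \eqref{scal} the left side is nondecreasing in $t$, so we may take $t=2^J$. For a dyadic interval $I\subset(0,t]$ of length $2^j$, $j\geq1$, with halves $I',I''$, put
\[
\xi_I=N_V^I-N_V^{I'}-N_V^{I''}\in\{0,1\}.
\]
For $j=0$ put $\xi_I=N_V^I$. Then $N_V^{(0,t]}=\sum_I\xi_I$, and the $2^{J-j}$ processes of level $j$ are i.i.d.

We use the bracketing maximal inequality \cite[Theorem 2.14.2]{VW}. For $M$ i.i.d.\ processes with envelope $F$, it bounds the mean supremum of the centered sum by
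\[
C\sqrt M\int_0^{\|F\|_2}\sqrt{1+\log B(\e)}\,d\e ,
\]
where $B(\e)$ is the number of brackets of $L^2$--size $\e$ needed to cover the process.

For a nonnegative nondecreasing process $g$ on $[0,2]$ and $\la\le\la'$, we have $\E(g(\la')-g(\la))^2\le\E g(\la')^2-\E g(\la)^2$. Brackets of the form $[g(\la),g(\la'-)]$ therefore give $B(\e)\le2+\e^{-2}\E g(2)^2$. Each $\xi_I$ is a difference of two such processes, with $\E g(2)^2\le C4^j$, and its envelope is bounded in $L^2$ uniformly in $j$. So level $j$ contributes at most $C\sqrt{2^{J-j}(1+j)}$. Sum over $j$.
\end{proof}

\emph{Upper bound.} Fix $\e>0$ and a large $R$. For $t$ a multiple of $R$, cut $(0,t]$ into intervals $I_i$ of length $R$. Put
\[
W=\sup_{1\le\la\le1+\eta}\bigl|\bar N_V^{(0,t]}(\la)-\bar N_V^{(0,t]}(1)\bigr| .
\]
By Lemma \ref{phase}(b), Lemma \ref{conc} applies to $W$ with $F_i=2+N_V^{I_i}(1+\eta)-N_V^{I_i}(1)$. By dominated convergence we can choose $\eta=\eta(R)\in(0,1)$ with $\E e^{F_i}\le e^3$. Lemma \ref{sup} gives $\E W=O(\sqrt t)$. So, for large $t$,
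\begin{equation}\label{osc}
\PP(|W|>\e\varrho(t))\le2\exp(-c\e^2R\log\log t)\le(\log t)^{-2},
\end{equation}
provided $R$ was chosen large enough. The point is that $c$ does not depend on $R$.

Take multiples $t_j$ of $R$ with $t_{j+1}/t_j\to(1+\eta)^{\theta/2}$. By \eqref{scal}, \eqref{md}, \eqref{osc} and Borel--Cantelli, a.s.\ for large $j$ we have $|Z(t)|\le(1+2\e)\varrho(t_j)$ on $[t_j,t_{j+1}]$.

\emph{Lower bound.} Let $V^H$ keep only the jumps of $V$ with size in $[1/H,H]$. Now take
\[
W=\bar N_V^{(0,t]}(1)-\bar N_{V^H}^{(0,t]}(1),\qquad F_i=2+N_V^{I_i}(1)-N_{V^H}^{I_i}(1).
\]
Since $T_k$ has a density, $1$ is a.s.\ not an eigenvalue on $I_i$. Hence $F_i\to2$ a.s.\ as $H\to\infty$. Choose $H=H(R)$ with $\E e^{F_i}\le e^3$. Then \eqref{osc} holds for this $W$ too.

Let $t_j=RD^j$, with an integer $D>H^{2\alpha}$. Define $Z_j$ as $Z(t_j)$, but keeping only the jumps with size in $t_j^{-1/\alpha}[1/H,H]$. These ranges are disjoint, so the $Z_j$ are independent. By scaling, $Z(t_j)-Z_j$ has the law of $W$ at $t=t_j$. Hence a.s.\ $|Z(t_j)-Z_j|\le\e\varrho(t_j)$ for large $j$. Moreover, by \eqref{md} and \eqref{osc},
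\[
\PP\bigl(\pm Z_j>(1-2\e)\varrho(t_j)\bigr)\ge j^{-(1-\e)^2+o(1)},
\]
which is not summable. The second Borel--Cantelli lemma gives $\limsup\pm Z(t)/\varrho(t)\ge1-3\e$. Let $\e\downarrow0$. \qed

\section{Proof of Theorem \ref{walk}, Points (i) and (ii)}\label{s:walk}

\subsection{From the walks to the stable string}
Put $r_x=(\tau_{x-1}\tau_x)^{-a}$. These variables are bounded by a constant $r^*$ and have mean $\gamma^2$. \emph{Step} $x$ is the path made of a horizontal segment of length $r_x$ followed by a vertical one of length $\tau_x$. Let $\Phi_{x,y}$, $N_{x,y}$ and $\hat N_{x,y}$ refer to the concatenation of steps $x+1,\dots,y$, with $pq=\la$. They depend only on $\tau_x,\dots,\tau_y$.

The trap model has Rayleigh quotient $\sum(f(x)-f(x-1))^2r_x^{-1}\big/\sum\tau_xf(x)^2$, so its counting function is $N_{0,n}$. The barrier model has lengths $\tau_x$ and unit masses, so its counting function is $\hat N_{0,n}$. By Lemma \ref{phase}(b) and Fekete's lemma, $\cN$ exists and
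\begin{equation}\label{ids}
\E N_{0,n}(\la)\le n\cN(\la)\le\E N_{0,n}(\la)+1 .
\end{equation}
In particular $\cN$ is continuous: it is the uniform limit of $\E\Phi_{0,n}(0)/(\pi n)$, computed with $p=1$ and $q=\la$.

Given $\la>0$, define $L=L(\la)$ by $\gamma^2Lh(L)\la=1$. From now on we take
\[
p=1/(\gamma^2L),\qquad q=1/h(L).
\]
As $\la\downarrow0$, the definition of $h$ and Karamata's theorem give
\begin{equation}\label{mom}
\E\min(q\tau_0,1)=O(1/L),\qquad \E(1+q\tau_0)^{\alpha/2}=1+O(1/L).
\end{equation}

Fix $R>0$ and let $b\sim RL$. Scale the path of the first $b$ steps by $p$ horizontally and by $q$ vertically. By the law of large numbers and the stable functional limit theorem, it converges in law to the completed graph of $V$ over $(0,R]$. This also holds conditionally on $\tau_0$, uniformly in its value, because $\tau_0$ only affects a segment of length at most $pr^*$.

By Lemma \ref{phase}(d), the transfer matrices and phase maps converge in law. Since $1$ is a.s.\ not a limiting eigenvalue,
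\begin{equation}\label{block}
N_{0,b}(\la)\longrightarrow N_V^{(0,R]}(1)\quad\text{in law}.
\end{equation}
By Lemma \ref{phase}(c) and \eqref{mom}, $\E e^{N_{0,b}(\la)}$ stays bounded, so all moments converge. Combining this with \eqref{ids} and letting $R\to\infty$, we get
\begin{equation}\label{edge}
\cN(\la)\sim\kappa/L(\la)\qquad(\la\downarrow0).
\end{equation}
Thus $\cN$ is regularly varying of index $\theta$ at $0$, and \eqref{weyl} is equivalent to $n\cN(\la_{k_n}^{(n)})/k_n\to1$.

As $|N-\hat N|\le1$, in the rest of this section it suffices to study $N_{0,n}$. Cut $\{0,\dots,n\}$ into $M$ consecutive blocks of $\lfloor RL\rfloor$ sites, the last one possibly shorter. For the $i$--th block $\{x,\dots,y\}$ put $X_i=N_{x,y}$. These variables are independent. A single step has $N=0$. So, by Lemma \ref{phase}(b),
\begin{equation}\label{four}
N_{0,n}-X_i-(\text{a function of the other blocks})\in[0,4].
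\end{equation}

\subsection{Proof of Point (i)}
Take $R=1$. By \eqref{four}, Lemma \ref{conc} applies to $N_{0,n}$ with $F_i=X_i+2$. Using \eqref{ids} and \eqref{edge}, for each $\e>0$ we find $c,C>0$ such that, for all $n$ and all small $\la$,
\begin{equation}\label{ld}
\PP\bigl(|N_{0,n}(\la)-n\cN(\la)|>\e n\cN(\la)\bigr)\le Ce^{-cn\cN(\la)} .
\end{equation}
This proves convergence in probability.

Let $n_i=\lfloor(1+\e)^i\rfloor$, and for large $j$ choose $\mu_j$ with $\cN(\mu_j)=(1+\e)^{-j}$. The bound \eqref{ld} is summable over the pairs $(n_i,\mu_j)$ with $n_i\cN(\mu_j)\ge(2/c)\log i$. Moreover, $N_{0,n}(\la)$ is nondecreasing in $n$ and in $\la$. Therefore, for small $\e$, a.s.\ for all large $n$,
\[
\bigl|N_{0,n}(\la)/(n\cN(\la))-1\bigr|\le4\e
\]
whenever $\la$ is small and $n\cN(\la)\ge(4/c)\log\log n$. This proves the almost sure statement.

To prove sharpness, fix $A$. By Theorem \ref{stable}(ii) we can choose $R>2A/\kappa$ with $\PP(N_V^{(0,R]}(1)\ge\kappa R+1)>1/4$. Then choose an integer $D$ with
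\[
(1-1/D)^2\bigl(1+1/(\kappa R)\bigr)>1 .
\]
For $n=D^j$ choose $\la$ with $n\cN(\la)=(1-1/D)k_n$, and note that $k_n\sim A\log j$. The sites in $(D^{j-1},D^j]$ contain $M_j\sim(1-1/D)^2k_n/(\kappa R)$ disjoint blocks of $\lfloor RL\rfloor$ sites.

Let $E_j$ be the event that each of these blocks has count at least $\kappa R+1$. The events $E_j$ are independent, and by \eqref{block} we have $\PP(E_j)\ge4^{-M_j}\ge1/j$ for large $j$. So a.s.\ infinitely many of them occur. On $E_j$, with $j$ large, superadditivity gives $N_{0,n}(\la)\ge k_n+1$. In both models this implies $n\cN(\la_{k_n}^{(n)})\le(1-1/D)k_n$.

\subsection{Proof of Point (ii)}
Let $\la=\la_n\to0$ with $t_n=n\cN(\la_n)\to\infty$. For fixed $R$ we have $M\sim t_n/(\kappa R)$. By \eqref{block} and Lyapunov's theorem, $t_n^{-1/2}\sum_i\bar X_i$ converges in law to a centered Gaussian with variance $\Var N_V^{(0,R]}(1)/(\kappa R)$.

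By \eqref{four}, resampling one block changes $N_{0,n}-\sum_iX_i$ by at most $4$. By the Efron--Stein inequality, this difference has variance at most $8M\sim8t_n/(\kappa R)$. Let $R\to\infty$ and use \eqref{var} and \eqref{ids}. We conclude that $(N_{0,n}(\la_n)-t_n)/\sqrt{\sigma^2t_n}$ is asymptotically standard Gaussian.

Finally, let $\la_n$ be the largest solution of $n\cN(\la_n)=k_n+y\sqrt{\sigma^2k_n}$. Then $n\cN(\la_{k_n}^{(n)})\le k_n+y\sqrt{\sigma^2k_n}$ exactly when at least $k_n$ eigenvalues lie in $(0,\la_n]$. This gives Point (ii). \qed

\section{Poisson statistics: proof of Theorems \ref{walk}(iii) and \ref{stable}(iii)}\label{s:poi}

Here $k_n$ need not be an integer, and $n$ may run along a subsequence. Fix $y_0<\dots<y_d$. Let $\mu_i$ be the largest solution of $n\cN(\mu_i)=k_n+y_i$. We must show that the numbers of eigenvalues in the intervals $(\mu_{i-1},\mu_i]$ converge to independent Poisson variables with means $y_i-y_{i-1}$.

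Let $L,p,q$ be associated with $\mu_0$ as in Section \ref{s:walk}, and put $p_i=\mu_i/q$. By \eqref{edge} and regular variation, $n/L\to\infty$ and $p_d/p\to1$. Let $\Phi^i_{x,y}$ be the phase map with parameters $(p_i,q)$. Thus the vertical segments act in the same way for all $i$. Define
\[
\Delta^i_{x,y}(\phi)=\bigl(\Phi^i_{x,y}(\phi)-\Phi^0_{x,y}(\phi)\bigr)/\pi,\qquad \Delta^i_{x,y}=\Delta^i_{x,y}(0).
\]
By comparison in \eqref{prufer}, $\Delta^i$ is nonnegative and nondecreasing in $i$. For the same reason, \emph{its integer part never decreases along the path}.

We write $\cF_x=\sigma(\tau_0,\dots,\tau_x)$. The estimates in the next subsection hold conditionally on $\tau_0$, uniformly in its value. They can therefore be restarted at stopping times.

\subsection{Loss of memory}
Let $G_R$ be the transfer matrix of $V$ over $(0,R]$, with both parameters equal to $1$. By Lemma \ref{phase}(d), the support of $G_1$ contains $A$ and $BA$, where
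\[
A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
The closed group generated by the support contains $SL_2(\Z)$. So it is noncompact and preserves no finite union of lines. Also $\E\|G_R\|^{\alpha/2}<\infty$, since $\|G_R\|\le e^R\prod(1+w)$, where $w$ runs over the jumps in $(0,R]$.

Under these conditions Furstenberg's theory \cite[Part A, Chapters II--III]{BL} gives two facts. First, $R^{-1}\E\log|G_Re_\phi|$ converges along the integers, uniformly in $\phi$, to a positive limit. Second, the action of $G_1$ on $\R/\pi\Z$ has a stationary law $\varpi$ without atoms.

Fix an integer $R$ with $\E\log|G_Re_\phi|\ge1$ for all $\phi$, and let $b=\lfloor RL\rfloor$.

\begin{Le}\label{sync}
There are $s,\rho\in(0,1)$ and $C$ such that, for large $n$, all $i,\phi,\psi$ and all integers $J\geq0$,
\begin{equation}\label{S}
\E\sup_{x\ge Jb}\bigl|\sin\bigl(\Phi^i_{0,x}(\phi)-\Phi^i_{0,x}(\psi)\bigr)\bigr|^s\le C\rho^J|\sin(\phi-\psi)|^s .
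\end{equation}
The supremum may include the intermediate points of the path. Moreover, for fixed $J$,
\begin{equation}\label{C}
\sup_{x\le Jb}\ \sup_\phi\Delta^d_{0,x}(\phi)\to0\quad\text{in probability}.
\end{equation}
\end{Le}

\begin{proof}
Any transfer matrix within the first $Jb$ steps, as well as its inverse, has norm at most
\[
Q_J=\prod_{x=1}^{Jb}(1+p_dr^*)(1+q\tau_x).
\]
By \eqref{mom}, $\E Q_J^{\alpha/2}$ is bounded in $n$. Use $e^{-y}\le1-y+y^2e^{|y|}$ with $y=2s\log|G_Re_\phi|$. It gives $s\in(0,\alpha/4)$ with $\sup_\phi\E|G_Re_\phi|^{-2s}<1$. By convergence in law and uniform integrability, the matrix $G$ of the first $b$ steps satisfies $\sup_\phi\E|Ge_\phi|^{-2s}\le\rho<1$ for large $n$. Since $\det G=1$,
\[
|\sin(\Phi(\phi)-\Phi(\psi))|=\frac{|\sin(\phi-\psi)|}{|Ge_\phi|\,|Ge_\psi|}.
\]
By Cauchy--Schwarz, each block of $b$ steps contracts the mean of $|\sin|^s$ by the factor $\rho$. Taking the supremum within a block costs at most the factor $\E Q_1^{2s}$. Summing over the blocks after time $Jb$ proves \eqref{S}.

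Replacing $p$ by $p_d$ on one horizontal segment changes the phase at its end by at most $(p_d-p)r^*$. The subsequent phase map, up to any time $x\le Jb$, has Lipschitz constant at most $Q_J^2$. So the supremum in \eqref{C} is at most $Q_J^2\,Jb\,(p_d-p)r^*$, and $b(p_d-p)\to0$.
\end{proof}

When the supremum in \eqref{S} is small, the phase difference stays close to one fixed multiple of $\pi$, by continuity along the path. We write $\approx$ for equality up to a term that tends to $0$ in probability, uniformly in the times, the initial phases and $\tau_0$.

\begin{Le}\label{add}
For $0\le x\le y$ and all $i$:
\begin{itemize}
\item[(a)] $\Delta^i_{0,x}(\phi)\approx\Delta^i_{0,x}$;
\item[(b)] $\operatorname{dist}(\Delta^i_{0,x},\Z)\approx0$;
\item[(c)] $\Delta^i_{0,y}\approx\Delta^i_{0,x}+\Delta^i_{x,y}$.
\end{itemize}
\end{Le}

\begin{proof}
Fix a large $J$. For $x\le Jb$, (a) and (b) follow from \eqref{C}. Let $x>Jb$.

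By \eqref{S}, with high probability $\Phi^i_{0,\cdot}(\phi)-\Phi^i_{0,\cdot}(0)$ stays close to a multiple $j_i\pi$ from time $Jb$ on. By \eqref{C} at time $Jb$, we have $j_i=j_0$ with high probability. Letting $n\to\infty$ and then $J\to\infty$ gives (a).

For (b), let $\phi_i,\phi_0$ be the two phases at time $x'=x-Jb$. By \eqref{C}, $\Phi^i_{x',x}(\phi_i)$ is close to $\Phi^0_{x',x}(\phi_i)$. By \eqref{S}, the latter is close modulo $\pi$ to $\Phi^0_{x',x}(\phi_0)$.

For (c), let $\phi_i,\phi_0$ be the phases at time $x$. By (b), $\phi_i\approx\phi_0+j\pi$ for an integer $j\approx\Delta^i_{0,x}$. By \eqref{S} with $J=0$, $\Phi^i_{x,y}(\phi_i)\approx\Phi^i_{x,y}(\phi_0)+j\pi$. So $\Delta^i_{0,y}\approx j+\Delta^i_{x,y}(\phi_0)$, and (a) applies.
\end{proof}

\subsection{Identification of the limit}
We have $\Phi^i_{0,x}(\phi)-\phi=\Phi^i_{1,x}(0)+O(1)$. So \eqref{ids} gives, with an absolute implied constant,
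\begin{equation}\label{mean}
\E\bigl[\Delta^i_{0,x}(\phi)\,\big|\,\tau_0\bigr]=(y_i-y_0)x/n+O(1).
\end{equation}
Hence any subsequence has a further one along which $(\Delta^i_{0,\lfloor tn\rfloor})_{1\leq i\le d}$ converges in law, for each rational $t>0$, to a vector $Y(t)$. By Lemma \ref{add}(b), its coordinates are nonnegative integers.

By Lemma \ref{add}(c) and \eqref{C}, $\Delta^i_{x,y}\approx\Delta^i_{x+1,y}$, and the latter is independent of $\cF_x$. Using (c) again, the laws of $Y(t)$ form a convolution semigroup on $\Z_+^d$. They are therefore compound Poisson.

\emph{The means.} Fix $t$ and let $x=\lfloor tn\rfloor$. For an integer $j\geq1$, let $\zeta_j$ be the first integer time at which $\Delta^d_{0,\cdot}\ge j$. Then $\{\zeta_j\le x\}=\{\Delta^d_{0,x}\ge j\}$. One step increases $\Delta^d$ by at most $2$. So on this event, by monotonicity of the phase map,
\[
\Delta^d_{0,x}\le j+2+\Delta^d_{\zeta_j,x}\bigl(\Phi^0_{0,\zeta_j}(0)\bigr).
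\]
By \eqref{mean}, $\E(\Delta^d_{0,x}-j-2)^+\le C_t\PP(\zeta_j\le x)\le C_t^2/j$. This gives uniform integrability. Thus $t\,\E Y^i(1)=\E Y^i(t)=t(y_i-y_0)+O(1)$ for all rational $t$, and so
\begin{equation}\label{int}
\E Y^i(1)=y_i-y_0 .
\end{equation}

\emph{The jumps.} Let $\zeta=\zeta_1$, and work on $\{\zeta\le x\}$. The level $1$ is reached on the horizontal part of step $\zeta$, since the vertical part acts identically at both energies. Arguing as for \eqref{C}, we get
\[
0\le\Delta^d_{0,\zeta}-1\le(p_d-p)r^*(1+q\tau_\zeta)^2 .
\]
A crossing persists if the horizontal segment is made longer, and $r_j$ is nonincreasing in $\tau_j$. So, given $\cF_{j-1}$, the indicator of $\{\zeta=j\}$ is nonincreasing in $\tau_j$. Chebyshev's association inequality gives
\[
\PP(\zeta=j,\ q\tau_j>1)\le\PP(\zeta=j)\,\PP(q\tau_0>1).
\]
Summing over $j$, we see that the overshoot $\Delta^d_{0,\zeta}-1$ tends to $0$ in probability.

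Restart at $\zeta$. By \eqref{S} with $J=0$ and Lemma \ref{add}(a), $\Delta^d_{0,x}\approx1+\Delta^d_{\zeta,x}$ on $\{\zeta\le x\}$. By Lemma \ref{add}(c), for $x'\le x$ the variable $\Delta^d_{0,x'}$ is at most $\Delta^d_{1,x}$, up to a negligible term. Hence
\[
\PP\bigl(\Delta^d_{\zeta,x}\ge1/2\,\big|\,\cF_\zeta\bigr)\le\PP(Y^d(t)\ge1)+o(1).
\]
Passing to the limit,
\[
\PP(Y^d(t)\ge2)\le\PP(Y^d(t)\ge1)^2=O(t^2).
\]
So all jumps of $Y^d$ have size $1$. Put $Y^0=0$. The differences $Y^i-Y^{i-1}$ are nonnegative integers with sum $Y^d$, so their joint L\'evy measure is carried by the unit vectors. By \eqref{int}, at $t=1$ they are independent Poisson variables with means $y_i-y_{i-1}$. In particular, the limit does not depend on the subsequence.

\subsection{Conclusion}
Let $\beta=0$ for the trap model and $\beta=\pi/2$ for the barrier model. Put $U=(\Phi^0_{0,n}(\beta)-\beta)/\pi$. The number of eigenvalues in $(\mu_0,\mu_i]$ is
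\begin{equation}\label{count}
\lfloor U+\Delta^i_{0,n}(\beta)\rfloor-\lfloor U\rfloor .
\end{equation}
Let $\psi$ have law $\varpi$ and be independent of the environment. For fixed $J$, the law of $\Phi^0_{n-Jb,n}(\psi)$ modulo $\pi$ tends to $\varpi$, by stationarity. By \eqref{S} with $J$ large, the same is then true of $\Phi^0_{0,n}(\beta)$. Since $\varpi$ has no atoms,
\[
\lim_{\e\downarrow0}\ \limsup_{n\to\infty}\PP(\operatorname{dist}(U,\Z)\le\e)=0 .
\]
By Lemma \ref{add}(a) and (b), the quantity \eqref{count} is therefore $\approx\Delta^i_{0,n}$. This proves Theorem \ref{walk}(iii).

It remains to prove Theorem \ref{stable}(iii). Apply the convergence of paths in Section \ref{s:walk} with $L=n$. It shows that any fixed number of the values $\gamma^2nh(n)\la_j^{(n)}$ converge jointly in law to the $\la_j(m)$, with $m=V$ for traps and $m=V^{-1}$ for barriers. This is the convergence in \cite[Theorems 2.3 and 2.5]{F}. By \eqref{edge}, for each fixed $t$,
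\[
\sum_j\delta_{n\cN(\la_j^{(n)})-t}\longrightarrow\sum_j\delta_{\kappa\la_j(m)^\theta-t}\quad\text{in law}.
\]
Fix a metric for convergence in law of point processes, and let $t_l\to\infty$. Choose an increasing sequence $n_l\ge lt_l$ such that, at $(n,t)=(n_l,t_l)$, these two laws are within distance $1/l$. Theorem \ref{walk}(iii), applied along $n_l$ with $k_{n_l}=t_l$, completes the proof. \qed

\begin{thebibliography}{ABSO}

\bibitem[ABSO]{ABSO} S. Alexander, J. Bernasconi, W.R. Schneider, R. Orbach, \emph{Excitation dynamics in random one-dimensional systems}, Rev. Mod. Phys. 53 (1981).

\bibitem[BT]{BT} M. Bernard, C. Texier, \emph{Disordered harmonic chains with random masses and springs: a combinatorial approach}, arXiv:2506.18693.

\bibitem[BSW]{BSW} J. Bernasconi, W.R. Schneider, W. Wyss, \emph{Diffusion and hopping conductivity in disordered one-dimensional lattice systems}, Z. Phys. B 37 (1980).

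\bibitem[BL]{BL} P. Bougerol, J. Lacroix, \emph{Products of Random Matrices with Applications to Schr\"odinger Operators}, Birkh\"auser, 1985.

\bibitem[Bo]{Bo} J. Bourgain, \emph{On eigenvalue spacings for the 1-D Anderson model with singular site distribution}, arXiv:1308.4905.

\bibitem[CCH]{CCH} P. Charmoy, D. Croydon, B. Hambly, \emph{Central limit theorems for the spectra of classes of random fractals}, arXiv:1503.06028.

\bibitem[F]{F} A. Faggionato, \emph{Spectral analysis of 1D nearest--neighbor random walks and applications to subdiffusive trap and barrier models}, Electron. J. Probab. 17 (2012), no. 15; arXiv:0905.2900.

\bibitem[FM]{FM} U. Freiberg, L. Minorics, \emph{Eigenvalue approximation for Krein-Feller-operators}, arXiv:1903.00215.

\bibitem[FL]{FL} H.L. Frisch, S.P. Lloyd, \emph{Electron levels in a one-dimensional random lattice}, Phys. Rev. 120 (1960).

\bibitem[H]{H} Y. Han, \emph{Poisson statistics for one-dimensional Anderson--Bernoulli Schr\"odinger operators}, arXiv:2610.21268.

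\bibitem[KK]{KK} I.S. Kac, M.G. Krein, \emph{On the spectral functions of the string}, Amer. Math. Soc. Transl. (2) 103 (1974).

\bibitem[KN]{KN} M. Kesseb\"ohmer, A. Niemann, \emph{Spectral dimensions of Krein--Feller operators and $L^q$-spectra}, arXiv:2106.08862.

\bibitem[KS]{KS} R. Killip, M. Stoiciu, \emph{Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles}, Duke Math. J. 146 (2009).

\bibitem[Ko]{Ko} S. Kotani, \emph{On asymptotic behaviour of the spectra of a one-dimensional Hamiltonian with a certain random coefficient}, Publ. RIMS 12 (1976).

\bibitem[KQ]{KQ} S. Kotani, P. Van Quoc, \emph{On asymptotics of eigenvalues for a certain 1-dimensional random Schr\"odinger operator}, Osaka J. Math. 48 (2011).

\bibitem[Mi]{Mi} N. Minami, \emph{Local fluctuation of the spectrum of a multidimensional Anderson tight binding model}, Comm. Math. Phys. 177 (1996).

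\bibitem[Mir]{Mir} L. Mirsky, \emph{Symmetric gauge functions and unitarily invariant norms}, Quart. J. Math. 11 (1960).

\bibitem[Mol]{Mol} S.A. Molchanov, \emph{The local structure of the spectrum of the one-dimensional Schr\"odinger operator}, Comm. Math. Phys. 78 (1981).

\bibitem[SK]{SK} M.J. Stephen, R. Kariotis, \emph{Diffusion in a one-dimensional disordered system}, Phys. Rev. B 26 (1982).

\bibitem[St]{St} C. Stone, \emph{On moment generating functions and renewal theory}, Ann. Math. Statist. 36 (1965).

\bibitem[T]{T} C. Texier, \emph{Individual energy level distributions for one-dimensional diagonal and off-diagonal disorder}, J. Phys. A 33 (2000).

\bibitem[VW]{VW} A.W. van der Vaart, J.A. Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.

\end{thebibliography}

\end{document}
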